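\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\proj}{\mathbb{P}}
\newcommand{\rea}{\mathbb{R}}
\newcommand{\integer}{\mathbb{Z}}
\newcommand{\hopf}{\mathcal{H}}
\newcommand{\tor}{\mathcal{T}}
\newcommand{\anc}{\mathcal{A}}
\newcommand{\arcs}{\mathcal{S}}

\begin{document}

\title{The Holonomy of Flat Contact Projective Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A flat contact projective structure on a contact three-manifold has a holonomy representation in $Sp(4,\rea)$, and the first Chern class of this representation is the Euler class of the contact distribution. It is proved that, up to connected sum, there is no other constraint. Any contact structure and any representation on a closed three-manifold which satisfy this identity are realized together on a contact connected summand of a closed flat contact projective manifold. The proof rests on the construction of a flat structure in which a closed contact geodesic bounds a disk and violates the Bennequin inequality. In particular, closed flat contact projective manifolds can be overtwisted.
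\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper decides, up to connected sum, which contact structures and which holonomy representations belong to flat contact projective structures on closed three-manifolds.

A contact projective structure on a contact manifold, $(M,H)$, consists of unparameterized geodesics of an affine connection, tangent to $H$, one in each direction of $H$. D. Fox, \cite{Fox}, showed that every co-oriented contact manifold carries such structures and that each determines a symplectic connection on a tractor bundle. This connection is flat exactly when the structure is locally that of the homogeneous model, and in dimension three this happens exactly when a Cotton tensor vanishes. There remains the global question of when the flatness equation can be solved, and with what holonomy.

\begin{definition}
Let $\proj$ be the projectivization of the symplectic vector space $(\rea^{4},\Omega)$. A \textbf{contact line} is the image in $\proj$ of a Lagrangian plane. A \textbf{flat contact projective structure} on a three-manifold is an atlas of charts in $\proj$ with transition maps in $G=PSp(4,\rea)$. A manifold with such a structure will be called \textbf{flat}.
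\end{definition}

\noindent
A flat manifold inherits from $\proj$ a co-oriented contact distribution, $H$. Its universal cover develops into the sphere of rays in $\rea^{4}$, equivariantly with respect to a \textbf{holonomy} representation $\rho$ in $Sp(4,\rea)$. The flat symplectic bundle $E_{\rho}$ is the tractor bundle. It has a nowhere vanishing section, $s$, with $s^{\perp}/s\simeq H$, so its first Chern class, $c_{1}(\rho)$, equals the Euler class, $e(H)$. The main result is a converse.

\begin{theorema}
Let $(M,H)$ be a closed, connected, co-oriented contact three-manifold and let $\rho:\pi_{1}(M)\to Sp(4,\rea)$ be a homomorphism. The following are equivalent:
\begin{enumerate}
\item $c_{1}(\rho)=e(H)$ in $H^{2}(M,\integer)$.
\item There is a closed contact three-manifold, $(M',H')$, such that the contact connected sum $(M,H)\#(M',H')$ carries a flat contact projective structure whose holonomy restricts on $\pi_{1}(M)$ to $\rho$.
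\end{enumerate}
\end{theorema}

\noindent
Nothing is assumed about the image or the kernel of $\rho$. Every torsion class is the Chern class of a representation in $U(1)\subset Sp(4,\rea)$, so every contact structure with torsion Euler class is a summand of a flat one. This includes all contact structures on rational homology spheres. On the other hand, no contact structure on $S^{2}\times S^{1}$ with non-zero Euler class is such a summand.

The manifold $M'$ cannot be omitted. For example, a flat structure on $S^{3}$ develops by a diffeomorphism, so its contact structure is the standard one. The $M'$ constructed here depends on the data and is not identified, and the problem without connected sum is not solved.

Theorem A is a stable three-dimensional counterpart of the theorem of D. Gallo, M. Kapovich, and A. Marden, \cite{GKM}, that every non-elementary representation in $SL(2,\mathbb{C})$ of the group of a closed oriented surface is the holonomy of a complex projective structure. Existence theorems after connected sum were proved by C. Taubes, \cite{Taubes}, for anti-self-dual metrics and by Kapovich, \cite{Kapovich}, for conformally flat metrics on spin four-manifolds. Flat contact projective structures on closed three-manifolds have been studied for Hitchin representations by O. Guichard and A. Wienhard, \cite{GW}, by D. Baraglia, \cite{Baraglia}, and by D. Alessandrini, G.-S. Lee, and F. Schaffhauser, \cite{ALS}; the manifolds there are Seifert fibered. Every flat contact projective structure is in particular a real projective structure. D. Cooper and W. Goldman, \cite{CG}, proved that $\rea\proj^{3}\#\rea\proj^{3}$ has no real projective structure and asked whether any connected sum has one. Theorem A gives examples in which the holonomy is symplectic and is prescribed on one summand.

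The source of the flexibility is the following phenomenon.

\begin{theoremb}
There is a closed flat three-manifold in which a closed contact geodesic bounds an embedded disk and has Thurston-Bennequin number $+1$. Its contact structure is overtwisted.
\end{theoremb}

\noindent
Copies of this disk are used to prove an extension theorem. Theorem A follows from it by theorems of M. Gromov, A. Phillips, and Y. Eliashberg.

\begin{theoremc}
Let $Z$ be a compact, connected three-manifold with non-empty boundary. Every flat structure on $Z$ can be deformed, through flat structures with the same holonomy, to one induced by an embedding of $Z$ in a closed, connected, overtwisted flat manifold.
\end{theoremc}

\noindent
The contact distribution is allowed to vary during the deformation.

The plan is as follows. It is easy to embed $Z$ in a closed manifold whose charts are branched along a polygonal link. Section \ref{branched} shows that branching along closed geodesics with trivial holonomy can be removed. Section \ref{corners} shows that the corners of a polygon can be removed too, if they are held in place by suitable systems of geodesic segments. In general these segments cut through $Z$. Section \ref{disk} constructs the disk of Theorem B. A segment ending on the boundary of such a disk has, topologically, a free end, and in Section \ref{realization} this is used to push $Z$ off the segments.

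Several ingredients have antecedents. Attaching a copy of the model along a slit is the bubbling of \cite{GKM} and \cite{CDF}, and branched real projective three-manifolds appear in \cite{BC}. Gluing along the boundaries of neighborhoods of lines is the real form of an operation of Ma. Kato, \cite{Kato}, and the three-torus used with it is described in \cite{CG}. The solid torus $\tor$ of Section \ref{disk} is of the kind that S. Choi, \cite{Choi}, isolated as the only possible obstacle to the primeness of a closed affine three-manifold. It plays the part that Reeb components play in the construction of foliations.

\section{Branched Contact Projective Structures}\label{branched}
\subsection{Preliminaries and Notational Conventions}\label{prelim}
The contact lines through $x\in\proj$ fill a plane, the \textbf{contact plane} at $x$. A contact line not containing $x$ meets exactly one of them. No three contact lines form a triangle, since its vertices would span an isotropic three-dimensional subspace. These facts will be used without comment.

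Write $\rea^{4}=\rea^{2}\times\rea^{2}$ with $\Omega=dx_{1}\wedge dy_{1}+dx_{2}\wedge dy_{2}$, and let $\ell$ be the contact line $x=0$. For $x=(1,z)$ put $f=y_{1}+zy_{2}$ and $p=2y_{2}$. This identifies $\proj\smallsetminus\ell$ with the one-jets of sections of $\mathcal{O}(2)\to\rea\proj^{1}$, with contact form $df-p\,dz$. Near $z=\infty$ the coordinates $z$ and $f$ are replaced by $-1/z$ and $f/z^{2}$. The coordinate $z$ is called \textbf{time}.

The contact lines disjoint from $\ell$ are the one-jets of the polynomials $f(z)$ of degree at most two, and will be named by these polynomials. Two of them meet where their difference has a double root. The remaining contact lines, apart from $\ell$, are the \textbf{fibers}, on which $z$ and $f$ are constant. The group $G$ contains the orientation preserving M\"obius changes of time, the addition of a quadratic polynomial to $f$, and the multiplication of $f$ by a positive constant.

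The \textbf{half-turn} about two disjoint contact lines is the involution equal to $1$ on one Lagrangian plane and to $-1$ on the other. It permutes the contact lines and reverses the co-orientation. It preserves each line meeting both axes and reverses its direction. The half-turn about $f=0$ and $\ell$ is $f\mapsto-f$. If $\bar N$ denotes $N$ with the opposite co-orientation, half-turns may be used to glue $N$ to $\bar N$.

In a flat manifold, a \textbf{segment} is an embedded compact arc developing into a contact line. It may wind around that line more than once. A \textbf{closed line} is an embedded circle which develops into a contact line and has trivial holonomy in $G$. A neighborhood of a closed line finitely covers a neighborhood of a contact line, so it can be moved to any nearby position as a closed line.

\subsection{Branched Structures and Cross-Gluing}
\begin{definition}
A \textbf{branched structure} is a closed three-manifold, $N$, with a link, $B$, and an atlas of maps to $\proj$ with transitions in $G$. These maps are local homeomorphisms off $B$ and two-fold branched covers near $B$. The structure is \textbf{polygonal} if each component of $B$ has trivial holonomy and either develops into a contact line or is a \textbf{polygon}. A polygon is a cycle of edges, each developing injectively into a contact line, with consecutive edges on different lines. Its vertices are called \textbf{corners}.
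\end{definition}

Let a flat manifold $U$ be embedded twice, disjointly, in $N\smallsetminus B$, and let $S\subset U$ be a compact surface. To \textbf{cross-glue} along $S$ is to cut along both copies of $S$ and join each side of one to the opposite side of the other. Equivalently, the two copies of $U$ are replaced by the double cover of $U$ branched along $\partial S$ which is defined by counting intersections with $S$. The second description applies to any mod $2$ chain $S$ bounded by a link.

In coordinates in which a closed line develops to $f=0$, the lines $f=\lambda(1+z^{2})$ with $|\lambda|$ small sweep out an annulus, called a \textbf{ribbon} about the closed line. It is transverse to the contact planes and is invariant under $f\mapsto-f$. It is bounded by closed lines, so cross-gluing along ribbons creates no corners.

\begin{lemma}\label{polygonal}
A component of $B$ with trivial holonomy can be replaced by a polygon with arbitrarily small edges, changing $N$ only in an arbitrarily thin tube about that component.
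\end{lemma}

\begin{proof}
The tube is a branched double cover of a flat solid torus, $V$. Nearby points of $V$ can be joined by small chains of segments, for instance by alternating fibers and polynomials. So the core of $V$ is homotopic to a closed chain of small segments, which may be taken on distinct lines. The image of the chain contains an embedded circuit homologous mod $2$ to the core. Take the double cover of $V$ branched along this circuit which agrees with the old one near $\partial V$.
\end{proof}

\subsection{Removal of Branch Lines}
Embeddings of flat manifolds are understood to preserve the structures.

\begin{proposition}\label{klein}
If a polygonal branched structure has no corners, then every compact $W\subset N\smallsetminus B$ has a neighborhood which embeds in a closed flat manifold.
\end{proposition}

\begin{proof}
Let $V=\{|y|\leq|x|\}\subset\proj$. The element $J(x,y)=(y,-x)$ of $G$ exchanges the two sides of $\partial V$. The powers of $D(x,y)=(2x,y/2)$ shrink $V$ to its core, $y=0$. Hence each component $B_{i}$ of $B$ has a thin neighborhood which is a finite cover of $V$ branched along the core. Removing these neighborhoods leaves a compact flat manifold, $Y\supset W$. Its $i$th boundary torus is the cover of $\partial V$ given by a subgroup of finite index, $\Lambda_{i}\subset\pi_{1}(\partial V)$.

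The quotient of $\proj\smallsetminus(\{x=0\}\cup\{y=0\})$ by $D$ is the three-torus $\partial V\times S^{1}$. The contact line $y=x$ is an essential simple curve on $\partial V$. Removing a small copy of $V$ about it leaves a flat manifold, $E$, with boundary a copy of $\partial V$. It is diffeomorphic to the product of a one-holed torus and a circle.

Let $n$ be the index of $\Lambda_{i}$. Map $\pi_{1}(E)=F_{2}\times\integer$ onto the product of the Heisenberg group mod $n$ with $\integer/n$. This reduces $\pi_{1}(\partial E)$ mod $n$ and makes it central. Dividing further by the image of $J(\Lambda_{i})$ defines a finite regular cover, $E_{i}\to E$, each boundary torus of which corresponds to $J(\Lambda_{i})$. Take copies of $Y$ and of the $E_{i}$ in such numbers that the tori can be paired, and glue by lifts of $J$.
\end{proof}

\section{Resolution of Corners}\label{corners}
\subsection{Braced Corners}
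Near a corner, $v$, a polygonal structure is the double cover of a ball branched along two segments issuing from its center. These bound a convex sector, $S_{v}$, in the contact plane. The part of $N$ over the complement of $S_{v}$ has two components, the \textbf{sheets} at $v$.

A \textbf{brace} at $v$ is an embedded arc, with $v$ in its interior, which develops into a contact line, meets $B$ only at $v$, and on both sides of $v$ begins in the same sheet. Near $v$ its line meets $S_{v}$, and also the opposite sector $-S_{v}$, only at $v$.

\begin{definition}
Let $W\subset N\smallsetminus B$ be compact. Let $\anc_{0}$ be the union of the closed lines in $N\smallsetminus(B\cup W)$. Let $\anc_{j+1}$ be the union of $\anc_{j}$ and the interiors of the segments in $N\smallsetminus(B\cup W)$ having both ends in $\anc_{j}$. The points of $\bigcup_{j}\anc_{j}$ are \textbf{anchored}. A corner is \textbf{braced} relative to $W$ if in each of its two sheets there is a brace which misses $W$ and has anchored ends.
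\end{definition}

\noindent
Each $\anc_{j}$ is open. Only finitely many segments and closed lines are needed to brace all corners, so corners braced relative to $W$ are braced relative to some neighborhood of $W$.

\begin{theorem}\label{resolution}
If every corner of a polygonal branched structure is braced relative to $W$, then a neighborhood of $W$ embeds in a closed flat manifold.
\end{theorem}

\subsection{Trees of Segments}
A \textbf{support} of an end of an arc is a segment or closed line in $N\smallsetminus(B\cup W)$ having that end as an interior point. The end is called the \textbf{pivot} of the support. A \textbf{tree} is a finite family obtained from a brace missing $W$ by choosing supports for its two ends, then supports for the ends of these, and so on, until closed lines are reached. The pivot of the brace is its corner. Two members are \textbf{incident} if one is the chosen support of an end of the other. A tree is \textbf{proper} if incident members meet only at the pivot and have different directions there.

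The \textbf{developed lines} of a member are the countably many contact lines onto which its lifts to the universal cover of $N$ develop. Developed ends are defined likewise.

\begin{lemma}\label{trees}
Each sheet at a braced corner carries a proper tree whose brace is arbitrarily small. Finitely many proper trees with small braces can be perturbed so that the following hold:
\begin{enumerate}
\item The two ends of each arc develop to different points.
\item The developed lines of each support miss those of all other members not incident with it, and miss any prescribed countable set of contact lines.
\end{enumerate}
\end{lemma}

\begin{proof}
Let a brace at $v$ have anchored ends, and let $y\neq v$ be a point on it near $v$. Rotate the brace slightly about $y$. The rotated line meets the contact plane at $v$ only at $y$, so it misses $S_{v}$. It therefore lifts to a segment whose ends are near the original ones. Thus $y$ is anchored, and the brace may be shortened at will.

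To make a tree proper, insert between each arc and each of its supports a very small segment through the pivot, transverse to both. Support its ends by slightly moved copies of the old support and of the members beneath that support.

For the perturbation, treat the members one at a time, the braces first and each arc before its supports. The current member may be rotated slightly about its pivot, after which its ends may be slid along it. The untreated members can follow these motions, and the trees stay proper.

Choose the rotation so that the new line differs from the prescribed lines and from the developed lines of earlier members, and misses all developed ends of earlier members other than its own pivot. Here the prescribed set is first enlarged to be invariant under the holonomy. Then choose the new ends off all those lines, and with developed points different from each other and from those of earlier ends. Each condition excludes countably many choices.

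As a result, when a support is treated its pivot lies on none of the lines it is required to miss. Each of these lines therefore excludes just one direction.
\end{proof}

\subsection{Doubling}\label{doubling}
Consider trees as in Lemma \ref{trees}, and let $\sigma$ be a member whose supports, $\mu$ and $\mu'$, are both closed lines. Develop along $\sigma$. The lines of $\mu$ and $\mu'$ are disjoint, since otherwise they would form a triangle with that of $\sigma$. Let $g$ be the half-turn about them. It lifts to neighborhoods of $\mu$ and $\mu'$, fixing these pointwise and preserving ribbons about them.

Cross-glue $N$ to $\bar N$ by $g$ along thin ribbons about $\mu$ and $\mu'$. Since $g$ reverses the line of $\sigma$, the two copies of $\sigma$ join at both ends to form a closed geodesic. Its holonomy is $g^{2}=1$. If $\sigma$ is a segment, the result is a closed line. If $\sigma$ is a brace, the result passes through two corners and is called a \textbf{closed brace}. The ribbons meet no other member, so this can be done for any number of such $\sigma$ at once, using the same $\bar N$.

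\begin{proof}[Proof of Theorem \ref{resolution}]
\emph{Step 1: complementary polygons.} Each polygon develops to a closed polygon in $\proj$. The two lines adjacent to an edge are disjoint, and the edge can be slid through the pairwise disjoint contact lines meeting both. Small successive slides arrange that no vertex lies on the line of an edge not incident with it. They change $N$ only in thin tubes about $B$. The corners remain braced, because small braces can be moved with their corners while their ends remain anchored.

For each polygon $c$, let $c'\subset\proj$ be the union of the closed arcs complementary to its edges in their lines. If $c'$ is not null-homologous mod $2$, add to it a contact line missing the vertices. Let $N_{c}$ be a double cover of $\proj$ branched along $c'$. At each vertex $v$ of $c$ it has a corner with sector $-S_{v}$. The other singular points of $c'$ are crossings of lines. Over these $N_{c}$ is not a manifold, and this is repaired in Step 4.

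\emph{Step 2: shortening the trees.} Choose trees as in Lemma \ref{trees}. Take the braces so small that their images in $\proj$ meet $c'$ only at their corners, and so that the images of braces at different corners of $c$ are disjoint. Apply the doubling to all members, other than braces, which are supported by two closed lines. The new structure contains two copies of $W$. Its corners carry proper trees in which those members have become closed lines, so the greatest height of a tree has dropped.

Perturb by Lemma \ref{trees} and repeat until every brace is supported by two closed lines. Call the result $N$ again, and take one $N_{c}$ for each of its polygons. In the last perturbation include the lines of the $c'$ among the prescribed lines.

\emph{Step 3: joining opposite corners.} Each brace at a corner of $c$ has a twin in $N_{c}$ with the same image in $\proj$. Place the twins of the two braces at a corner in different sheets. The lines of the supports lift to disjoint closed lines in $N_{c}$ supporting the twins. Apply the doubling to all braces and twins in $N\sqcup\bigsqcup_{c}N_{c}$. A brace and its twin use the same half-turn, so the resulting closed braces have the same development. Cross-glue each closed brace to its twin along a thin ribbon, at first in the complement of the corners.

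Consider a small ball about the image of a corner $v$. The ribbon is transverse to the contact plane and meets it along the brace. It therefore cuts the ball in two halves, one containing $S_{v}$ and the other $-S_{v}$. The cross-gluing reassembles a sheet of $N$ and the corresponding sheet of $N_{c}$ into two balls. One is slit along $S_{v}\cup-S_{v}$, and the other lacks only its center, which is now filled in. The two slit balls arising from the two sheets are cross-glued along their slits. So the corner has been replaced by the double cover of a ball branched along two crossing lines.

\emph{Step 4: separating the lines.} Each edge now continues into its complementary arc and closes up. The holonomy around this circle is trivial, because the identifications at its two vertices are both the identity in the development of $c$. A neighborhood of the branch set is thus a double cover of a flat manifold, branched along closed lines which cross at finitely many points. Move these closed lines slightly to make them disjoint. Their union stays in the same mod $2$ homology class, so the cover can be altered accordingly, without change outside that neighborhood. The result is a polygonal branched structure without corners which contains $W$, and Proposition \ref{klein} applies.
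\end{proof}

\section{A Closed Line Bounding a Disk}\label{disk}
\begin{proposition}\label{gadget}
There is a polygonal branched structure, $N_{\ast}$, containing the following objects in the complement of its branch link:
\begin{enumerate}
\item A closed line, $k$, bounding an embedded disk, $\Delta$, with $tb(k)=1$.
\item A closed line, $\ell$, which develops injectively and misses $\Delta$.
\item A segment, $\sigma$, from $\ell$ to $k$, meeting $\ell\cup\Delta$ only at its ends.
\end{enumerate}
Every corner of $N_{\ast}$ is braced relative to $\Delta\cup\sigma\cup\ell$.
\end{proposition}

The disk is made from two copies of a membrane with one puncture. Each puncture is closed in a Hopf manifold, and the two copies are joined through a twisted wall.

\subsection{The Membrane and the Wall}\label{membrane}
Work in the universal cover of $\proj\smallsetminus\ell$, in which time runs through successive copies of the $z$-line. Times in the copies before and after $-\infty<z<\infty$ are written $z^{-}$ and $z^{+}$. Let $c$ be the segment of $f=0$ from $o_{-}$, at time $(5/2)^{-}$, to $o_{+}$, at time $(-10)^{+}$. Let $k_{0}$ be the segment of $f=2$ with $-\infty\leq z\leq\infty$. Its ends lie on $c$. Put
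\begin{align}\label{polys}
a&=1-(z-3)^{2},& s&=-\tfrac13(2z-5)^{2},& t&=8z-z|z|,
\end{align}
and continue $t$ beyond $\pm\infty$ by the polynomials $8z\mp z^{2}$. Since $a-s=\tfrac13(z-1)^{2}$, the line $s$ meets $a$ at times $1^{-}$ and $1$. Only its part between these times is used. This part passes through $o_{-}$. The line $a$ misses $c$.

In the $(f,p)$-plane, measure angles from the positive $f$-axis towards the negative $p$-axis. Let $\gamma(\alpha)$ be the circular arc from $(0,0)$ to $(2,0)$ which leaves the origin at angle $\alpha$. It is the straight segment if $\alpha$ is $0$ or $2\pi$. It lies in $p\leq0$ if $\alpha<\pi$ and in $p\geq0$ if $\alpha>\pi$. The arc $\gamma(\pi)$ consists of two rays of the $f$-axis.

The angle, $\psi(z)$, of the vector $(t,t')$ is increasing, because $t'^{2}-tt''=2z^{2}-16|z|+64>0$. It runs from $0$ to $3\pi$, and takes the values $\pi$, $3\pi/2$, and $2\pi$ at $z=-4$, $0$, and $4$. Hence there is a smooth $\alpha:\rea\to[0,2\pi]$ such that
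\begin{equation}\label{alpha}
\psi-\pi<\alpha<\psi,
\end{equation}
with $\alpha=0$ for $z\leq-5$, with $\alpha=2\pi$ for $z\geq5$, and with $\alpha-\pi$ of the sign of $z$. For $0<z\leq3$, \eqref{alpha} allows $\alpha$ to be arbitrarily close to $\pi$. Choose it so close that $\gamma(\alpha(z))$ passes outside the jet of $a$ for $0<z\leq3$, and outside that of $s$ for $0<z\leq1$.

The \textbf{membrane}, $F$, is the union of the arcs $\gamma(\alpha(z))$ and the two ends of $k_{0}$. It is a bigon with sides on $c$ and $k_{0}$, and it has one puncture, the point at infinity of $\gamma(\pi)$. On $F$,
\begin{equation}\label{signs}
p\leq0\ \text{ for } z\leq0,\qquad p\geq0\ \text{ for } z\geq0.
\end{equation}
By \eqref{signs} and the choice of $\alpha$, the lines $a$ and $s$ miss $F$.

Let $\iota$ be the half-turn about $f=0$ and $f=2+z^{2}$. It acts on a thin tube about a slight prolongation of $c$. It preserves and reverses the line $f=2$, which meets both axes.

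Put $m_{-}=a$ and $m_{+}=\ell$. Each point near $o_{\pm}$ lies on a unique contact line meeting $m_{\pm}$. This line is close to $s$ in the case of $o_{-}$ and is a fiber in the case of $o_{+}$. Choose a small segment, $j_{\pm}$, crossing $c$ at $o_{\pm}$, such that the lines of $j_{\pm}$ and $\iota(j_{\pm})$ miss $m_{\pm}$. The lines joining the ends of $j_{\pm}$ and $\iota(j_{\pm})$ to $m_{\pm}$ miss $c$, for otherwise there would be a triangle. Fix small closed neighborhoods of these ends whose points have the same property, and call them the \textbf{end zones}. If $j_{-}$ and its end zones are small, the corresponding segments near $s$ also miss $F$.

Now choose $\kappa<1$ close to $1$, and then $\delta>0$ small. The \textbf{wall}, $\Sigma$, is the band formed by the jets of $\lambda\delta t$, for $|\lambda|\leq1$, over the times of $c$. Close its two ends by chains of segments, shrinking to $o_{\pm}$ as $\delta\to0$, so that it becomes a mod $2$ chain bounded by a polygon. Apart from those near $o_{\pm}$, the corners of this polygon are $(z,f,p)=(0,0,\pm8\delta)$. The wall misses $a$ and the lines joining the end zones to $m_{\pm}$. The membrane meets the wall only along $c$, transversally and from one side. This follows from \eqref{alpha} for $|z|\leq5$, from $t'\neq0$ for $|z|\geq5$, and from $t/z^{2}\neq0$ at $z=\pm\infty$.

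Consider, from times just after that of $o_{-}$ to times just before that of $o_{+}$, the lines
\begin{align*}
b_{\pm}&=\delta(\pm8z-\kappa z^{2}),& d&=-2\delta(8z+z^{2}).
\end{align*}

\begin{lemma}\label{braces}
The lines $b_{\pm}$ and $d$ miss $F$. The line $d$ misses $\Sigma$, and $b_{\pm}$ meets $\Sigma$ only at the corner $(0,0,\pm8\delta)$.
\end{lemma}

\begin{proof}
The line $b_{+}$ has $p>0$ for $z\leq0$ and $p<0$ for $z\geq5$. For $0\leq z\leq5$ its jet is small and has angle close to $\psi$. So it misses $F$ by \eqref{signs} and \eqref{alpha}. The lines $b_{-}$ and $d$ have $p<0$ for $z\geq0$ and $p>0$ for $z\leq-5$, and have angle close or equal to $\psi-\pi$ in between. They too miss $F$.

A polynomial can meet the band only where its Wronskian with $t$ vanishes. The Wronskians of $b_{+}$ and $b_{-}$ with $8z\pm z^{2}$, and that of $d$ with $8z-z^{2}$, are non-zero multiples of $z^{2}$. Up to time $0$ the line $d$ is $-2\delta t$, which is outside the band.
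\end{proof}

\subsection{The Window}\label{window}
For $1/4\leq z\leq2/3$, all the objects of Section \ref{membrane} lie in a \textbf{box} $|f|,|p|<L$. For small $\epsilon>0$ put
\begin{align*}
z_{1}&=\tfrac12,& z_{2}&=\tfrac12+\epsilon,& q&=16L\epsilon^{-2}(z-z_{1})(z_{2}-z),& P&=16L\epsilon^{-1}.
\end{align*}
The \textbf{window}, $Q$, is the disk formed by the jets of $-2L+\lambda q$, for $0\leq\lambda\leq1$ and $z_{1}\leq z\leq z_{2}$. Its boundary is a polygon. The four corners have $f=-2L$, and have $(z,p)$ equal to $(z_{1},0)$, $(z_{1},P)$, $(z_{2},-P)$, and $(z_{2},0)$.

For $|f|,|p|<L$, the equation $q'/q=p/(f+2L)$ has a single solution in $(z_{1},z_{2})$. It is $z_{1}+\epsilon/2+O(\epsilon^{2})$, and there $q$ is close to $4L$. So the interior of $Q$ cuts across the box, dividing it into a part in front of $Q$ and a part behind $Q$.

Five more lines are needed to brace the corners of $Q$. The first is $w=d-C(z-1/3)^{2}$, starting on $d$ at time $1/3$, with $C$ chosen so that $w(1/2)=-3L$. For $i=1,2$, let $h_{i}^{\pm}$ be a contact line through $(z_{i},-2L,\pm2P)$, determined as follows: $h_{1}^{+}$ and $h_{2}^{+}$ meet $w$, $h_{1}^{-}$ meets $d$, and $h_{2}^{-}$ meets $a$. Each starts at this meeting point and runs forward in time.

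If two polynomials meet and their jets at $z_{i}$ differ by $(u,u')$, they meet at time $z_{i}-2u/u'$. In all four cases $0<2u/u'<\epsilon/4$. Thus $h_{1}^{-}$ starts in front of $Q$, and $h_{2}^{-}$ starts after time $z_{1}+3\epsilon/4$, behind $Q$.

\begin{lemma}\label{five}
Up to time $2/3$ these five lines miss $Q$. They also miss the parts of $F$, $\Sigma$, and $a$ in front of $Q$.
\end{lemma}

\begin{proof}
On $[z_{1},z_{2}]$ there holds $w<-2L$. The polynomials $h_{i}^{\pm}+2L$ and $q$ both vanish at $z_{i}$, so their Wronskian is a multiple of $(z-z_{i})^{2}$. Wherever their jets are proportional the ratio is therefore $\pm2$. Hence none of the five lines meets $Q$.

The lines $h_{i}^{+}$ have $f<-L$ before $z_{i}$ and $p\geq2P$ afterwards, so they miss the box. On $w$ and $h_{1}^{-}$ there holds $p\leq d'<-8\delta$, whereas at these times $p\geq-8\delta$ on $F$, $\Sigma$, and $a$. The line $h_{2}^{-}$ starts too late to meet anything in front of $Q$.
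\end{proof}

\subsection{Assembly}\label{assembly}
Choose a M\"obius time, $\tau$, which increases from $-\infty$ to $\infty$ between the times $(3/4)^{-}$ and $3/4$ and vanishes at $(4/5)^{-}$. Let $(\tau,u,u')\in\rea^{3}$ be the corresponding jet coordinates of $f-a$. For $0<r'<r<1$, the contraction
\begin{equation*}
A(\tau,u,u')=(r\tau,\ r'u,\ r'u'/r)
\end{equation*}
belongs to $G$. The Hopf manifold $\hopf=(\rea^{3}\smallsetminus\{0\})/A$ is closed and flat. Let $\tor\subset\hopf$ be the solid torus $\tau\leq0$. Choose $r$ so small that $A$ sends time $2/3$ to a time before $(9/10)^{-}$. The slab between the times $(9/10)^{-}$ and $2/3$ then embeds in $\hopf\smallsetminus\tor$.

Cross-glue $\hopf$ and $\proj$ along $Q$, obtaining $N_{1}$. Place the objects of Section \ref{membrane} in $N_{1}$ by putting the parts in front of $Q$ in $\hopf$ and the parts behind $Q$ in $\proj$. In $\proj$ the membrane occupies times from about $1/2$ to $\infty$, and the wall continues through $\infty$ to about $-10$. Let $\sigma\subset\proj$ be the half-fiber $z=6$, $f=2$, $p\geq0$, which joins $k_{0}$ to $\ell$.

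The line $a$ is invariant under $A$. It gives a segment of $N_{1}$ which starts in $\proj$ at time $1/4$, passes through $Q$, runs once around $\hopf$, passes through $Q$ again, and ends in $\proj$ at time $5$.

Place the five lines of Section \ref{window} in $\hopf$. Their images under $A$ tend to $a$ as $r'\to0$. So for small $r'$ they continue around $\hopf$ and follow $a$ closely through $Q$ to time $5$ in $\proj$. By Lemma \ref{five} the resulting arcs are embedded and miss $F$ and $\Sigma$.

Finally, let $N_{\ast}$ be obtained by cross-gluing $N_{1}$ along $\Sigma$ to $\bar N_{1}$ along $\iota(\Sigma)$, by means of $\iota$. After $f$ and $p$ are divided by $\delta$, the map $\iota$ converges smoothly to $(z,f,p)\mapsto(z,-f,-p)$ as $\delta\to0$. Away from its ends, $\iota(\Sigma)$ is therefore a small perturbation of $\Sigma$ on this scale. All that was proved about $\Sigma$ holds for $\iota(\Sigma)$, with $b_{\pm}$ moved slightly to pass through the moved corners. Near the corners this is seen in the projection to the $(z,p)$-plane, in which $b_{\pm}$ is a straight line touching the image of the wall only at its vertex.

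Since $\iota$ reverses the line $f=2$, the two copies of $k_{0}$ join to form a closed line, $k$, with holonomy $\iota^{2}=1$. The two copies of $F$ join along $c$ to form a twice punctured disk bounded by $k$.

\subsection{Verification}
\begin{proof}[Proof of Proposition \ref{gadget}]
Let $W_{0}$ be the union of both copies of $F\cup\tor$ with the first copy of $\sigma\cup\ell$. Near the puncture of $F$ the time $\tau$ is bounded while $(u,u')\to\infty$. Applying powers of $A$ shows that such points approach $\partial\tor$ in $\hopf$. So $W_{0}$ is compact. The following steps apply in both halves of $N_{\ast}$, and show that all corners are braced relative to $W_{0}$.

(a) A point of $\proj\smallsetminus W_{0}$ near $\ell$ lies on a closed line near $\ell$ which misses $W_{0}$. Consequently a point of $\proj\smallsetminus\ell$ is anchored if its fiber misses $F$, $\sigma$, $Q$, and the wall. This applies to both ends of the segment $a$, to the final ends of the five lines, and to the end zones near $o_{+}$.

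(b) The segment $a$ is anchored, by (a). The points of the end zones near $o_{-}$ lie on segments with both ends on $a$, so they are anchored.

(c) A segment close to $j_{\pm}$ which misses the branch link has both ends in end zones, however often it crosses the wall. Hence, over a neighborhood of $o_{\pm}$ independent of $\delta$, all points off the branch link are anchored. In particular, the corners at the ends of the wall are braced.

(d) By (c), the ends of $b_{\pm}$ and $d$ are anchored. The projection to the $(z,p)$-plane takes both the wall and the convex sector at a corner $(0,0,\pm8\delta)$ into a sector which $b_{\pm}$ touches only at its vertex. So the copies of $b_{\pm}$ in the two halves of $N_{\ast}$ provide braces in both sheets at these two corners. By Lemma \ref{braces} these corners are braced and $d$ is anchored.

(e) By (a) and (d), $w$ is anchored. Then so are the four lines $h_{i}^{\pm}$, and hence so are the points of $\hopf$ near $(z_{i},-2L,\pm2P)$.

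(f) The projection of $Q$ to the $(z,p)$-plane consists of the two triangles between $p=0$ and $p=q'(z)$. Rotate the fiber through a corner of $Q$ slightly about that corner, in the sense for which its projection meets these triangles only at the corner. In $\hopf$ this gives a brace ending near $(z_{i},-2L,\pm2P)$. In $\proj$ it gives a brace, in the other sheet, ending near $\ell$. Both miss the box. So the corners of $Q$ are braced.

The corners are therefore braced relative to a neighborhood of $W_{0}$. A small loop about a puncture of $F$ can be contracted in this neighborhood, away from $k\cup\sigma\cup\ell$. To do so, decrease $\tau$ to $0$ and then contract the loop in $\{\tau\leq0\}\smallsetminus\{0\}$. By Dehn's lemma $k$ bounds an embedded disk, $\Delta$, in this neighborhood, agreeing with the membranes near $k$ and otherwise missing $\sigma\cup\ell$.

It remains to compute $tb(k)$. If $\alpha$ were identically $0$, the two membranes would develop to a hemisphere in $S^{3}$ bounded by a Legendrian great circle, which has $tb=-1$. The inward direction along $k_{0}$ would be the jet of $f=-1$. With $z=\tan\theta$, and with $f$ divided by $1+z^{2}$, this jet is $(-\cos^{2}\theta,\sin2\theta)$. It turns through $+\pi$ relative to the contact planes. The arc $\gamma(\alpha)$ leaves $(2,0)$ at angle $\pi-\alpha$, so the actual membrane turns through $\pi-2\pi=-\pi$. The twisting of $\Delta$ is thus opposite to that of the hemisphere, and $tb(k)=1$.
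\end{proof}

\begin{proof}[Proof of Theorem B]
Apply Theorem \ref{resolution} to $N_{\ast}$ and $W=\Delta$. In a tight contact three-manifold a Legendrian knot bounding an embedded disk has $tb\leq-1$, \cite{E2}. So the resulting manifold is overtwisted.
\end{proof}

\section{Realization of Holonomy}\label{realization}
\subsection{Extension to a Closed Manifold}
\begin{proof}[Proof of Theorem C]
\emph{Step 1: a branched extension.} Choose a handle decomposition of $Z$ with each handle in a chart. Suppose that the union, $Z'$, of the first several handles embeds in the unbranched part of a branched structure. Place the next handle, $h$, in a new copy of $\proj$. Cross-glue along the attaching region of $h$, enlarged by a collar pushed out of $Z'\cup h$. The result contains $Z'\cup h$, and the new branch curves have trivial holonomy. By induction $Z$ lies in the unbranched part of a connected branched structure, $N_{0}$.

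Choose finitely many charts $U_{i}$ of $N_{0}$, each a homeomorphism or a branched double cover onto a unit ball in an affine part of $\proj$, so that the preimages of the open balls of radius $1/4$ cover $N_{0}$. Apply Lemma \ref{polygonal} in thin tubes. This makes $N_{0}$ polygonal and preserves these properties of the charts. Take the edges of $B$ shorter than $1/4$ in every chart.

\emph{Step 2: screens.} Let $\arcs$ be the compact set of arcs in the $U_{i}$ which map homeomorphically onto contact segments crossing the shell between the radii $1/2$ and $3/4$. These arcs may meet $B$, but none is contained in it. It is claimed that there are finitely many disjoint small planar squares in $N_{0}\smallsetminus B$ such that every arc of $\arcs$ crosses the interior of one of them transversally.

By compactness, $\arcs$ is a finite union of compact sets $\arcs_{j}$ such that the arcs of $\arcs_{j}$ pass through the interior of an affine cube $C_{j}\subset N_{0}\smallsetminus B$ from bottom to top. Treat the $C_{j}$ in turn, using squares smaller in diameter than every such passage through any of the cubes. The squares already chosen are disjoint, so they cannot cover a passage through $C_{j}$. Each arc of $\arcs_{j}$ therefore crosses a small horizontal square in $C_{j}$ which misses them. Finitely many of these new squares suffice, and slight vertical shifts make them disjoint. This proves the claim.

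Enclose the squares in disjoint small closed convex cells. Alter each square in a thin tube about its boundary, as in Lemma \ref{polygonal}, so that it is bounded by a polygon. For thin tubes, each arc of $\arcs$ still crosses some altered square exactly once on its way through the cell. Cross-glue a new copy of $\proj$ along each altered square.

Consider a contact ray which issues from a corner of the new structure and does not meet the branch link again. It must leave one of the cells into a new copy of $\proj$. Otherwise it would project to a ray of $N_{0}$ containing an arc of $\arcs$, and it would change sheets in the corresponding cell. Stop the ray just after it so leaves a cell.

This gives, in each sheet at each corner, a brace which develops injectively in one chart and has its ends in the new copies of $\proj$, outside the cells. Choose these braces one at a time. Each edge and each earlier brace excludes only finitely many directions, so the braces can be taken disjoint except at their corners. Through each end there is a contact line missing the cell, because the contact plane meets the cell in a compact convex set not containing that end. Choosing the ends and these closed lines generically makes the closed lines disjoint from one another and from the rest of the braces.

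The cells are disjoint balls and $Z$ has non-empty boundary. So an isotopy in $N_{0}\smallsetminus B$ moves $Z$ off the cells, after which it lies in the new structure.

\emph{Step 3: free ends.} The group $G$ is transitive on triples consisting of a contact line, a point on it, and a contact ray leaving the line at that point. So along a thin ribbon about each of the closed lines just chosen there can be cross-glued a copy of $N_{\ast}$, along a ribbon about $\ell$, in such a way that the brace continues along $\sigma$ to $k$. Attach one further copy of $N_{\ast}$ along an unused closed line in a new copy of $\proj$, and call its disk $\Delta_{0}$. Let $N$ be the result. In each copy of $N_{\ast}$ fix trees bracing its corners relative to $\Delta\cup\sigma\cup\ell$, and take the ribbons thin enough to miss them.

Half of a brace, together with the disk $\Delta$ on whose boundary it ends, is a collapsible complex meeting the branch link only at the corner. These complexes are disjoint except at the corners, and they miss $\Delta_{0}$ and the fixed trees. An isotopy supported near them, and fixing the branch link, shrinks each into an arbitrarily small neighborhood of its corner. The inverse isotopy moves $Z$, within the unbranched part of $N$, off all the braces and all the closed lines $k$.

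Let $W$ be the union of the moved $Z$, the disk $\Delta_{0}$, and a generic arc joining them. Every corner of $N$ is braced relative to $W$, either by the fixed trees or by braces ending on the closed lines $k$. By Theorem \ref{resolution} a neighborhood of $W$ embeds in a closed connected flat manifold. This manifold is overtwisted because it contains $\Delta_{0}$. The two isotopies of $Z$ took place in flat manifolds, so they deform its structure without changing the holonomy.
\end{proof}

\subsection{Prescribed Holonomy and Contact Structure}
Two results are needed. The first is due to Gromov and Phillips, \cite{Gromov}, \cite{Phillips}. Let $\mathcal{F}$ be a foliation with normal bundle $\nu$, and let $Y$ be an open manifold. Then every fiberwise surjective bundle map $TY\to\nu$ is homotopic, through such maps, to one induced by the differential of a map transverse to $\mathcal{F}$.

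The second is due to Eliashberg, \cite{E1}. On a closed oriented three-manifold, each homotopy class of co-oriented plane fields contains exactly one isotopy class of positive overtwisted contact structures.

\begin{proof}[Proof of Theorem A]
Let $Z$ be the complement of an open Darboux ball in $M$. Assume the second condition. The identity $c_{1}(\rho)=e(H)$ holds on $Z$, as was observed in the introduction. It holds on $M$ because $H^{2}(M,\integer)\to H^{2}(Z,\integer)$ is an isomorphism.

Assume the first condition. The bundle $E_{\rho}$ has rank four, so it has a nowhere vanishing section, $s$. The oriented plane bundle $s^{\perp}/s$ has Euler class $c_{1}(\rho)$, so it is isomorphic to $H$. The bundle of rays in $E_{\rho}$ carries the horizontal foliation, whose normal bundle, $\nu$, contains the contact distribution of the fibers. Along $s$ this distribution is $s^{\perp}/s$. Hence there is an isomorphism $TM\to s^{\ast}\nu$ taking $H$ to it and respecting orientations and co-orientations.

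Apply the theorem of Gromov and Phillips on the complement of the center of the ball. The resulting transverse map is homotopic to $s$, so it lifts to a $\rho$-equivariant local diffeomorphism from the universal cover to $S^{3}$. This gives a flat structure on $Z$ with holonomy $\rho$ whose contact distribution is homotopic to $H$.

By Theorem C, after a deformation which preserves these two properties, $Z$ embeds in a closed flat manifold, $X$, with overtwisted contact structure, $H_{X}$. Since $\partial Z$ is a sphere, $X=M\#M'$ for a closed oriented $M'$.

The plane field $H_{X}$ is homotopic to one equal to $H$ on $Z$. Off a ball it is therefore homotopic to the connected sum of $H$ with a plane field on $M'$. The remaining obstruction is removed by altering the latter plane field in a ball. By Eliashberg's theorem that plane field may be taken to be an overtwisted contact structure, $H'$. Then $H\#H'$ and $H_{X}$ are homotopic and both overtwisted, so by the same theorem they are isotopic. Transporting the flat structure by this isotopy gives the second condition.
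\end{proof}

\begin{thebibliography}{99}

\bibitem{ALS} D. Alessandrini, G.-S. Lee, and F. Schaffhauser, \emph{Hitchin components for orbifolds}, arXiv:1811.05366.

\bibitem{BC} S. Ballas and A. Casella, \emph{Gluing equations for real projective structures on 3-manifolds}, arXiv:1912.12508.

\bibitem{Baraglia} D. Baraglia, \emph{$G_{2}$ geometry and integrable systems}, arXiv:1002.1767.

\bibitem{CDF} G. Calsamiglia, B. Deroin, and S. Francaviglia, \emph{Branched projective structures with quasi-Fuchsian holonomy}, arXiv:1203.6038.

\bibitem{Choi} S. Choi, \emph{Convex and concave decompositions of affine 3-manifolds}, arXiv:1411.1273.

\bibitem{CG} D. Cooper and W. Goldman, \emph{A 3-manifold with no real projective structure}, Ann. Fac. Sci. Toulouse Math. \textbf{24} (2015), 1219--1238.

\bibitem{E1} Y. Eliashberg, \emph{Classification of overtwisted contact structures on 3-manifolds}, Invent. Math. \textbf{98} (1989), 623--637.

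\bibitem{E2} Y. Eliashberg, \emph{Contact 3-manifolds twenty years since J. Martinet's work}, Ann. Inst. Fourier \textbf{42} (1992), 165--192.

\bibitem{Fox} D. J. F. Fox, \emph{Contact projective structures}, Indiana Univ. Math. J. \textbf{54} (2005), 1547--1598.

\bibitem{GKM} D. Gallo, M. Kapovich, and A. Marden, \emph{The monodromy groups of Schwarzian equations on closed Riemann surfaces}, Ann. of Math. \textbf{151} (2000), 625--704.

\bibitem{Gromov} M. Gromov, \emph{Stable mappings of foliations into manifolds}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{33} (1969), 707--734.

\bibitem{GW} O. Guichard and A. Wienhard, \emph{Convex foliated projective structures and the Hitchin component for $PSL_{4}(\rea)$}, Duke Math. J. \textbf{144} (2008), 381--445.

\bibitem{Kapovich} M. Kapovich, \emph{Conformally flat metrics on 4-manifolds}, J. Differential Geom. \textbf{66} (2004), 289--301.

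\bibitem{Kato} Ma. Kato, \emph{On compact complex 3-folds with lines}, Japan. J. Math. \textbf{11} (1985), 1--58.

\bibitem{Phillips} A. Phillips, \emph{Smooth maps transverse to a foliation}, Bull. Amer. Math. Soc. \textbf{76} (1970), 792--797.

\bibitem{Taubes} C. H. Taubes, \emph{The existence of anti-self-dual conformal structures}, J. Differential Geom. \textbf{36} (1992), 163--253.

\end{thebibliography}

\end{document}
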